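\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fobet}{\ensuremath{FO^2[<,\mathit{Bet}]}}
\newcommand{\fosuc}{\ensuremath{FO^2[<,+1]}}
\newcommand{\DA}{\ensuremath{\mathbf{DA}}}
\newcommand{\MeDA}{\ensuremath{\mathbf{M}_e\mathbf{DA}}}
\newcommand{\TL}{\mathit{TL}}
\newcommand{\fut}{\mathsf{F}}
\newcommand{\past}{\mathsf{P}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Two-variable Logic with a Between Predicate,\\ One Letter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that a language of finite words is definable in two-variable logic with between predicates if and only if its syntactic monoid belongs to $\MeDA$. Krebs, Lodaya, Pandya and Straubing proved in 2016 that this condition is necessary, and that it is sufficient over two letters. Sufficiency over every finite alphabet was established later.

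Our proof covers every finite alphabet and relies on no earlier characterization theorem. Its main step cuts a word at the occurrences of one letter and treats the pieces as new letters. Repeating this leads to the case in which all pieces contain the same letters, and that case is settled by an induction along the $\cJ$-order.
\end{abstract}

\section{Introduction}

A first-order sentence over finite words, with the order $<$ on positions and a predicate $a(x)$ for each letter $a$, defines a regular language. Th\'erien and Wilke~\cite{TW} showed that the sentences with only two variables define exactly the languages whose syntactic monoids lie in the variety $\DA$.

Two variables are too few to say that a letter occurs between two given positions. Krebs, Lodaya, Pandya and Straubing~\cite{KLPS16} added this as an atomic formula and obtained the logic $\fobet$. Their main theorem states that a language definable in $\fobet$ has its syntactic monoid in a larger variety $\MeDA$, and that the converse holds over a two-letter alphabet. They conjectured the converse for all alphabets and proved it in~\cite{KLPS18,KLPS20}. Place and Zeitoun~\cite{PZ24} then derived the result from a general theorem on two-variable logic and unary temporal logic, parametrized by a class $\mathcal C$ of languages.

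This article gives a short proof of the full equivalence. The harder direction is to construct a formula from a monoid in $\MeDA$. For this we allow a position to carry a \emph{tile}, which stands for a whole word and records its image in the monoid and its set of letters. Suppose that a letter $a$ occurs in some of the available tiles but not in all. We cut the word before each tile containing $a$ and merge each piece into a single tile. Inside the pieces $a$ occurs in no tile, and after merging it occurs in every tile. Either way we have an instance of the same problem with one letter fewer to consider. When no such letter is left, the hypothesis says that the local monoids are in $\DA$, and a direct argument finishes the proof.

\begin{table}[t]
\small
\begin{tabularx}{\textwidth}{llX}
\toprule
Proof & Alphabets & Ingredients of the proof of sufficiency\\
\midrule
\cite{KLPS16} & two letters & Derived categories~\cite{Tilson}, locality of $\DA$~\cite{Almeida}, a division lemma from~\cite{Str88}, the theorem of~\cite{TW}, elimination of threshold predicates\\[0.5ex]
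\cite{KLPS18,KLPS20} & all & A sequence of factorizations indexed by subalphabets, with formulas that locate the factors and move between them\\[0.5ex]
\cite{PZ24} & all & An argument for general $\mathcal C$, resting on the characterization of $\mathrm{UPol}(\mathrm{BPol}(\mathcal C))$ and its inclusion in $\TL(\mathcal C)$, both from~\cite{PZ23}\\[0.5ex]
Here & all & One induction on letters and one along the $\cJ$-order\\
\bottomrule
\end{tabularx}
\caption{Proofs that the languages recognized in $\MeDA$ are definable in $\fobet$.}\label{tab:proofs}
\end{table}

Section~\ref{sec:basic} defines the logic, together with a temporal logic in which our formulas will be written. Section~\ref{sec:algebra} recalls the algebra and states the theorem. Complete proofs are in Section~\ref{sec:proofs}. They assume only the basic properties of syntactic monoids and the regularity of first-order definable languages.

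Table~\ref{tab:proofs} compares the argument with its predecessors. Unlike~\cite{PZ24}, we treat only the between predicates and not an arbitrary class $\mathcal C$. Several of our ideas have earlier sources. The aim of reaching factors that contain every letter comes from~\cite{KLPS18}. Cutting at one letter and reading the blocks as new letters is the device in Wilke's proof that aperiodic languages are definable in temporal logic~\cite{Wilke}. What we add is the formulation with tiles, under which a single such step, with a one-line induction measure, does all the work of factorization.

Our base case is in substance the known characterization of two-variable logic with successor, $\fosuc$~\cite{TW,Almeida}. Place and Segoufin~\cite{PS} proved it directly, by recoding words and an induction on three parameters. We use their calculation with idempotents in Lemma~\ref{lem:local}, but need neither the recoding nor the triple induction. Instead we determine the $\cR$-class and the $\cL$-class of a word separately, as Sch\"utzenberger~\cite{Sch} did for star-free languages and Boja\'nczyk~\cite{Boj15,Boj20} for two-variable logic. For necessity we use test words like those of~\cite{KLPS16}, with a variant of the usual invariant for $\fosuc$ (see~\cite{PS}) in place of the nested games of~\cite{KLPS16}.

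\section{Basic Properties}\label{sec:basic}

\subsection{Definition}

Let $A$ be a finite alphabet. The \emph{content} $\alpha(w)$ of a word $w\in A^*$ is the set of letters occurring in it. Formulas of $\fobet$ use only the variables $x$ and $y$, which range over positions and may be requantified. The atomic formulas are $x<y$, $x=y$, $a(x)$ and $a(x,y)$ for $a\in A$, with any choice of variables. Here $a(x,y)$ holds when some position $z$ with $x<z<y$ carries the letter $a$. In the empty word every existential sentence is false.

We write $w\equiv_k w'$ when $w$ and $w'$ satisfy the same sentences of quantifier depth at most $k$.

\subsection{Temporal Logic}

The following logic is a variant of $\mathit{InvTL}$ from~\cite{KLPS16} and of the logics $\TL(\mathcal C)$ used in~\cite{PZ24}. Its formulas are evaluated in the gaps between letters.

Let $\Sigma$ be a finite alphabet and $\cG$ a family of subsets of $\Sigma$, called \emph{guards}, with $\Sigma\in\cG$. Formulas of $\TL(\Sigma,\cG)$ are built from $\top$ by boolean operations and the operators $\fut_K$ and $\past_K$, where $K=\{\sigma\}$ for some $\sigma\in\Sigma$ or $K=\Delta^*$ for some $\Delta\in\cG$. A \emph{cut} of $w\in\Sigma^*$ is a pair $(u,v)$ with $w=uv$. We set
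\begin{align*}
(u,v)\models\fut_K\psi &\quad\text{if } v=v_1v_2 \text{ for some } v_1\in K \text{ with } (uv_1,v_2)\models\psi,\\
(u,v)\models\past_K\psi &\quad\text{if } u=u_1u_2 \text{ for some } u_2\in K \text{ with } (u_1,u_2v)\models\psi.
\end{align*}
A formula \emph{defines} the set of words at whose first cut it holds.

Unions and concatenations in a subscript can be expressed by disjunction and nesting. As abbreviations we may therefore use any $K$ obtained by these two operations from finite sets and the languages $\Delta^*$, $\Delta\in\cG$. The formulas $\first=\neg\past_\Sigma\top$ and $\last=\neg\fut_\Sigma\top$ identify the two extreme cuts.

\smallskip
\noindent{\bf Example.} Over $A=\{a,b\}$, the language $(ab)^*$ is defined by
$\neg\fut_b\top\wedge\neg\fut_{A^*\{aa,bb\}}\top\wedge\neg\fut_{A^*a}\last$,
which uses only the guard $A$. With the guard $\{b\}$ we can also define $A^*bab^+abA^*$, by $\fut_{A^*bab}\fut_{b^*}\fut_{ab}\top$.

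\begin{proposition}\label{prop:translation}
Every language definable in $\TL(A,2^A)$ is definable in $\fobet$.
\end{proposition}

\section{Algebraic Characterization}\label{sec:algebra}

\subsection{Background on finite monoids}

See Pin~\cite{Pin} for the notions used here. The \emph{syntactic morphism} $\phi:A^*\to M(L)$ of $L\subseteq A^*$ identifies $u$ and $v$ when $puq\in L\Leftrightarrow pvq\in L$ for all words $p,q$. It is onto, $L$ is a union of sets $\phi^{-1}(m)$, and $M(L)$ is finite exactly when $L$ is regular.

In a finite monoid $M$, let $\omega\geq1$ be an exponent that makes every $m^\omega$ idempotent. The monoid is \emph{aperiodic} if $m^{\omega+1}=m^\omega$ for all $m$. We write $s\leq_\cR t$, $s\leq_\cL t$ and $s\leq_\cJ t$ for $s\in tM$, $s\in Mt$ and $s\in MtM$ respectively. The associated equivalences are $\cR$, $\cL$ and $\cJ$. We need two standard facts.
\begin{enumerate}
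\item[(G1)] \emph{If $s\leq_\cR t$ and $s\mathrel{\cJ}t$, then $s\mathrel{\cR}t$.} Indeed, from $s=tc$ and $t=psq$ we get $t=p^\omega t(cq)^\omega$, hence $t=t(cq)^\omega\in sM$.
\item[(G2)] \emph{If $M$ is aperiodic, $s\mathrel{\cR}t$ and $s\mathrel{\cL}t$, then $s=t$.} Indeed, from $s=tc$ and $t=ps$ we get $s=p^\omega sc^\omega$, hence $t=p^{\omega+1}sc^\omega=s$.
\end{enumerate}

For an idempotent $e$, let $M_e$ be the submonoid generated by $\{m:e\leq_\cJ m\}$. Then $eM_ee$ is a monoid with identity $e$. As in~\cite{KLPS16}, a finite monoid $M$ belongs to $\DA$ if $eM_ee=\{e\}$ for every idempotent $e$. It belongs to $\MeDA$ if $eM_ee\in\DA$ for every idempotent $e$. It is immediate from the definition that $\DA$ is closed under submonoids and under reversing the multiplication.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $A$ be any finite alphabet and $L\subseteq A^*$. Then $L$ is definable in $\fobet$ if and only if $M(L)\in\MeDA$.
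\end{theorem}

This contains the main theorem of~\cite{KLPS16} and the conjecture made there. Our proof of sufficiency produces a formula of $\TL(A,2^A)$, so it also shows that this temporal logic defines the same languages as $\fobet$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:translation}}

For each basic subscript $K$, let $\chi_K(x,y)$ say that $x\leq y$ and the positions $x+1,\dots,y$ spell a word of $K$. Let $\chi^0_K(y)$ say the same of the positions $1,\dots,y$. These are formulas of $\fobet$:
\begin{align*}
\chi_{\{a\}}(x,y)&:\ x<y\wedge a(y)\wedge\textstyle\bigwedge_{c\in A}\neg c(x,y), &
\chi^0_{\{a\}}(y)&:\ a(y)\wedge\neg\exists x\,(x<y),\\
\chi_{B^*}(x,y)&:\ x=y\vee\bigl(x<y\wedge\textstyle\bigwedge_{c\notin B}\neg(c(x,y)\vee c(y))\bigr), &
\chi^0_{B^*}(y)&:\ \textstyle\bigwedge_{c\notin B}\neg\exists x\,(x\leq y\wedge c(x)).
\end{align*}
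We translate a temporal formula $\psi$ into a sentence $\psi^0$, for its truth at the first cut, and a formula $\psi^+(x)$, for its truth at the cut just after position $x$. Both translations commute with boolean operations. We let $(\past_K\psi)^0$ be $\psi^0$ if $K$ contains the empty word and false otherwise, and we put
\begin{align*}
(\fut_K\psi)^0&=\exists y\,(\chi^0_K(y)\wedge\psi^+(y))\vee(\past_K\psi)^0,\\
(\fut_K\psi)^+(x)&=\exists y\,(\chi_K(x,y)\wedge\psi^+(y)),\\
(\past_K\psi)^+(x)&=\exists y\,(\chi_K(y,x)\wedge\psi^+(y))\vee(\chi^0_K(x)\wedge\psi^0).
\end{align*}
The sentence $\psi^0$ defines the same language as $\psi$.\qed

\subsection{Proof of necessity in Theorem~\ref{thm:main}}

We use the following lemma, which is proved in the next subsection.

\begin{lemma}\label{lem:insert}
Let $k,\ell\geq1$ and $n=2k\ell+1$. Let $B\subseteq A$ and $s,t\in A^*$ with $|t|\geq n$. Suppose that in each of the words $U=t^{2k+2}$ and $U'=t^{k+1}st^{k+1}$,
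\begin{enumerate}
\item[(a)] every factor of length $\ell$ has content $B$, and
\item[(b)] every factor of length $n$ is a factor of $t$.
\end{enumerate}
Then $pUq\equiv_k pU'q$ for all $p,q\in A^*$.
\end{lemma}

Let $L$ be defined by a sentence of depth at most $k$, where $k\geq1$. Then $L$ is regular. Let $\phi:A^*\to M$ be its syntactic morphism. Take an idempotent $e\in M$, an idempotent $f$ of $N=eM_ee$, and $g\in N_f$. We must show that $fgf=f$. By the definition of $N_f$ we can write
\[
g=g_1\cdots g_r,\qquad f=b_ig_ic_i\quad(1\leq i\leq r),
\]
with $r\geq1$ and all $b_i,g_i,c_i$ in $N$.

For each $m\geq_\cJ e$, choose a word with image $e$ that has a factor with image $m$. Let $z$ be the concatenation of these words and $B=\alpha(z)$. Then $\phi(z)=e$, and each $m\in M_e$ is the image of a word $u_m\in B^*$. If $z$ is empty, then $M_e$ is trivial and we are done. Otherwise put $\ell=2|z|+\max_m|u_m|$ and $n=2k\ell+1$. For $m\in N$, the word $[m]=z^nu_mz^n$ has image $eme=m$. Hence
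\[
t=[b_1][g_1][c_1]\cdots[b_r][g_r][c_r]\qquad\text{and}\qquad s=[g_1]\cdots[g_r]
\]
have images $f$ and $g$.

The words $U$ and $U'$ of the lemma are products of bracketed words that occur in $t$. They use only letters of $B$, and each of their factors of length $\ell$ contains a copy of $z$. This gives (a). A factor of length $n$ either lies within one bracketed word, or straddles two and lies within $z^{2n}$. In both cases it occurs in $t$, which gives (b). By the lemma, $pUq\in L\Leftrightarrow pU'q\in L$ for all $p,q$. Thus $f=\phi(U)=\phi(U')=fgf$.\qed

\subsection{Proof of Lemma~\ref{lem:insert}}

Let $w=pUq$ and $w'=pU'q$, and call $U$ and $U'$ the \emph{middles} of these words. Both words have the prefix $pt^{k+1}$ and the suffix $t^{k+1}q$. A position of $w$ and a position of $w'$ are \emph{twins} if they are the same position of this prefix, or the same position of this suffix.

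Let $1\leq d\leq k$. The left and right \emph{$d$-margins} of either word are its prefix $pt^d$ and its suffix $t^dq$. The \emph{$d$-window} of a position is the factor formed by the positions at distance at most $d\ell$ from it, with the position itself marked. For positions $i$ of $w$ and $i'$ of $w'$, write $i\sim_d i'$ if
\begin{itemize}
\item they have the same $d$-window, and
\item they are twins in a $d$-margin, or both lie outside the $d$-margins.
\end{itemize}
Since $|t|>k\ell$, twins in a $k$-margin are related by every $\sim_d$, and $\sim_{d+1}$ implies $\sim_d$. Also, the $d$-window of a position outside the $d$-margins lies in the middle, so by (b) it occurs in $t$.

\smallskip
\noindent{\bf Claim.} \emph{Let $d<k$ and $i\sim_{d+1}i'$. For each position $j$ of $w$ there is a position $j'$ of $w'$ such that $j\sim_d j'$ and the pairs $(i,j)$ and $(i',j')$ satisfy the same atomic formulas. The same holds with the two words exchanged.}
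\smallskip

The argument is symmetric in the two words and in the two directions. If $j=i$ we take $j'=i'$, so assume $j>i$. Related positions carry the same letter. It therefore suffices to find $j'>i'$ with $j\sim_dj'$ such that the jumps from $i$ to $j$ and from $i'$ to $j'$ pass over the same set of letters.

If $i$ and $j$ lie in the same $(d+1)$-margin, take for $j'$ the twin of $j$. The two jumps then pass over identical factors. In the remaining cases $i$ and $i'$ lie before the right $(d+1)$-margin, and $j$ lies after the left one.

Suppose $j-i\leq\ell$, and take $j'=i'+(j-i)$. The common $(d+1)$-window of $i$ and $i'$ contains the factors passed over and the $d$-windows of $j$ and $j'$, so these agree. Since $\ell\leq|t|$, both $j$ and $j'$ are outside the $d$-margins.

Suppose $j-i>\ell$. Let $t_*$ be the copy of $t$ with which the right $(d+1)$-margin of $w'$ begins. If $j$ is in the right $d$-margin, take for $j'$ its twin. Otherwise the $d$-window of $j$ occurs in $t_*$, and we take for $j'$ the center of such an occurrence. In both cases $j\sim_dj'$, and the jump from $i'$ to $j'$ passes over the first $\ell$ positions of $t_*$.

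The jump from $i$ to $j$ also passes over $\ell$ consecutive positions of the middle. Indeed, it passes over at least $\ell$ positions, and if one of these is in $p$ or $q$, it passes over a whole copy of $t$. By (a), the letters that each jump meets in the middle are exactly those of $B$. The jumps pass over the same part of $p$, because $i$ and $i'$ are twins if either lies in $p$. They pass over the same part of $q$, because $j$ and $j'$ are twins if either lies in $q$. This proves the claim.

\smallskip
It follows by induction on $d$ that positions related by $\sim_d$ satisfy the same formulas $\psi(x)$ of depth less than $d$. For $d=1$ only the letter matters. For the step, it suffices to consider $\exists y\,\xi(x,y)$ with $\xi$ of depth less than $d$. Such a $\xi$ is a boolean combination of atomic formulas and of formulas of depth less than $d$ with at most one free variable. So the claim carries a witness for $y$ from either word to the other.

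Finally, every position of either word is related by $\sim_k$ to a position of the other. If it lies in a $k$-margin, use its twin. If not, use an occurrence of its $k$-window in the $(k+1)$-st copy of $t$. Hence $w\equiv_kw'$.\qed

\subsection{Proof of sufficiency in Theorem~\ref{thm:main}}

We first prove the base case, in which no guard other than the whole alphabet is needed. We then reduce the theorem to it.

\subsubsection{Morphisms that are locally in $\DA$}

Call a morphism $h:\Sigma^*\to N$ onto a finite monoid \emph{locally in $\DA$} if $eNe\in\DA$ for every idempotent $e\in h(\Sigma^+)$. In this case $N$ is aperiodic. To see this, let $m\in h(\Sigma^+)$ and $e=m^\omega$. The element $g=m^{\omega+1}$ of $eNe$ satisfies $g^\omega=e$, so $g\geq_\cJ e$ in $eNe$, and therefore $g=ege=e$.

The next lemma says that leaving an $\cR$-class can be detected by looking at short factors.

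\begin{lemma}\label{lem:local}
Let $h:\Sigma^*\to N$ be locally in $\DA$, and let $r\in N$ have $\cR$-class $R$. There are finite sets $Y_r,Z_r\subseteq\Sigma^*$ such that
\[
\{u\in\Sigma^*: rh(u)\notin R\}=Y_r\Sigma^*\cup\Sigma^*Z_r\Sigma^*.
\]
\end{lemma}

\begin{proof}
Let $n=|N|$. Let $Y_r$ consist of the words $u$ of length at most $n$ with $rh(u)\notin R$. Let $Z_r$ consist of the words $z$ of length $n+1$ such that $sh(z)\notin R$ for all $s\in R$. If $rh(u)\in R$, then the same is true of every prefix of $u$, so $u$ has no prefix in $Y_r$ and no factor in $Z_r$.

Conversely, suppose that $rh(u)\notin R$ and that $u$ has no prefix in $Y_r$. The shortest prefix of $u$ that takes $r$ out of $R$ then has the form $u'v\sigma$, with $|v|=n$ and $\sigma\in\Sigma$. With $s=rh(u')$ we have
\[
s\in R,\qquad sh(v)\in R,\qquad sh(v\sigma)\notin R.
\]
We show that $v\sigma\in Z_r$. Suppose instead that $s'\in R$ and $s'h(v\sigma)\in R$.

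Two of the $n+1$ prefixes of $v$ have the same image, so $h(v)=peq$ for some $p,q\in N$ and some idempotent $e\in h(\Sigma^+)$. Put $t=spe$, $t'=s'pe$ and $g=qh(\sigma)$. Then $t$, $t'$ and $t'g$ lie in $R$, while $tg$ does not. Choose $c,d\in N$ with $tc=t'$ and $t'gd=t$, and put $x=ece$ and $y=egde$. Since $te=t$ and $t'e=t'$, we have $txy=t$. Hence $tf=t$ for $f=(xy)^\omega$. Now $y\geq_\cJ f$ in the monoid $eNe\in\DA$, so $fyf=f$. Therefore
\[
t=tfyf=tyf\in tgN.
\]
This puts $tg$ in $R$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:base}
If $h:\Sigma^*\to N$ is locally in $\DA$, then each language $h^{-1}(m)$ is definable in $\TL(\Sigma,\{\Sigma\})$.
\end{proposition}

\begin{proof}
For each $m\in N$ we construct three formulas whose meanings at a cut $(u,v)$ are
\[
\rho_m:\ h(u)\mathrel{\cR}m,\qquad\quad \lambda_m:\ h(v)\mathrel{\cL}m,\qquad\quad \theta_m:\ h(uv)=m.
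\]
By induction, assume that we have them for all $s>_\cJ m$. It is enough to construct $\rho_m$. Then $\lambda_m$ is obtained by left-right symmetry, and by (G2) we can take
\[
\theta_m=\fut_{\Sigma^*}(\last\wedge\rho_m)\wedge\past_{\Sigma^*}(\first\wedge\lambda_m).
\]

Let $R$ be the $\cR$-class of $m$. Call a cut $(u,v)$ of $w$ the \emph{entry} if $u$ is the shortest prefix of $w$ with image in $R$. For $r\in R$ we want a formula $\eta_r$ saying that the current cut $(u,v)$ is the entry and that $h(u)=r$. If $1\in R$, take $\eta_1=\first$ and let every other $\eta_r$ be false.

If $1\notin R$, then $1>_\cJ m$ by (G1). The formula $\beta=\bigvee_{s>_\cJ m}\rho_s$ says that $h(u)>_\cJ m$. It therefore holds exactly at the cuts that lie within a certain prefix $w_0$ of $w$, ends included. For $s>_\cJ m$, form $\theta_s^\beta$ from $\theta_s$ by inductively replacing each $\fut_K\psi$ by $\fut_K(\beta\wedge\psi)$. This confines the evaluation to $w_0$, so at any cut satisfying $\beta$ the formula $\theta^\beta_s$ says that $h(w_0)=s$. By (G1), the entry, if there is one, comes exactly one letter after the end of $w_0$. We may thus take
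\[
\eta_r=\neg\beta\wedge\bigvee_{s>_\cJ m,\ \sigma\in\Sigma,\ sh(\sigma)=r}\past_\sigma(\beta\wedge\theta_s^\beta).
\]

Now $h(u)\in R$ if and only if the entry lies at or before the current cut and the factor read since then keeps the image in $R$. A word has at most one entry, so by Lemma~\ref{lem:local} this is expressed by
\[
\rho_m=\bigvee_{r\in R}\bigl(\past_{\Sigma^*}\eta_r\wedge\neg\past_{Y_r\Sigma^*\cup\Sigma^*Z_r\Sigma^*}\,\eta_r\bigr).\qedhere
\]
\end{proof}

\subsubsection{Induction on letters}

Fix a morphism $\phi:A^*\to M$ with $M\in\MeDA$. A \emph{tile} is a pair $(\phi(u),\alpha(u))$ with $u\in A^*$. We say that it \emph{contains} the letters of its second component. The tiles form a finite monoid $T$, with product in the first component and union in the second.

Any set $\Sigma\subseteq T$ can serve as an alphabet. For $w\in\Sigma^*$, let $\pi(w)\in T$ be the product of the tiles of $w$. For $C\subseteq A$, let $\Sigma_C$ be the set of tiles in $\Sigma$ that contain no letter of $C$. Note that $\Sigma_\emptyset=\Sigma$. We write $\TL_\Sigma$ for the temporal logic over $\Sigma$ whose guards are the sets $\Sigma_C$.

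\begin{proposition}\label{prop:tiles}
For all $\Sigma\subseteq T$ and $\tau\in T$, the language $\{w\in\Sigma^*:\pi(w)=\tau\}$ is definable in $\TL_\Sigma$.
\end{proposition}

\begin{proof}
Say that a letter of $A$ \emph{splits} $\Sigma$ if it is contained in some but not all tiles of $\Sigma$. We use induction on the number of letters that split $\Sigma$.

\smallskip
\emph{No letter splits $\Sigma$.} All tiles of $\Sigma$ then have the same second component $B$. Let $N=\pi(\Sigma^*)$. An idempotent of $\pi(\Sigma^+)$ has the form $(e,B)$, where $e$ is idempotent and $e=\phi(u)$ for a word $u$ of content $B$. So $\phi(b)\geq_\cJ e$ for all $b\in B$, and $\phi(B^*)\subseteq M_e$. Every element of $(e,B)N(e,B)$ is thus of the form $(ege,B)$ with $g\in M_e$, and the first projection embeds this monoid in $eM_ee\in\DA$. Hence $\pi:\Sigma^*\to N$ is locally in $\DA$, and Proposition~\ref{prop:base} applies. (For $\tau\notin N$ the language is empty.)

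\smallskip
\emph{Some letter $a$ splits $\Sigma$.} Put
\[
\Delta=\Sigma_{\{a\}},\qquad \Gamma=\{\pi(\sigma v):\sigma\in\Sigma\setminus\Delta,\ v\in\Delta^*\}.
\]
The letter $a$ is in no tile of $\Delta$ and in every tile of $\Gamma$. A letter that is in all tiles of $\Sigma$, or in none, has the same property in $\Delta$ and in $\Gamma$. So fewer letters split each of these two sets. By induction, for each $\kappa\in T$ there are formulas $\delta_\kappa$ of $\TL_\Delta$ and $\gamma_\kappa$ of $\TL_\Gamma$ that define the words with product $\kappa$ over $\Delta$ and over $\Gamma$ respectively.

A word $w\in\Sigma^*$ factors uniquely as
\[
w=v_0\,\sigma_1v_1\cdots\sigma_nv_n,\qquad \sigma_i\in\Sigma\setminus\Delta,\quad v_i\in\Delta^*.
\]
Let $\widehat w\in\Gamma^*$ be the word of length $n$ whose $i$-th letter is $\pi(\sigma_iv_i)$. Then $\pi(w)=\pi(v_0)\pi(\widehat w)$.

Since $\Delta_C=\Sigma_{C\cup\{a\}}$, the formula $\delta_\kappa$, written without abbreviations, is already a formula of $\TL_\Sigma$. Its operators cross only tiles of $\Delta$. So when it is evaluated in $w$ at the left end of $v_i$, it says that $\pi(v_i)=\kappa$.

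The formula $\mu=\neg\fut_\Delta\top$ holds exactly at the right ends of $v_0,\dots,v_n$. Match the right end of $v_i$ with the cut of $\widehat w$ after $i$ letters. We translate each formula $\psi$ of $\TL_\Gamma$ into a formula $\psi^\sharp$ of $\TL_\Sigma$ with the same truth value at matched cuts. The translation commutes with boolean operations, and for $C\subseteq A$ and $\nu\in\Gamma$ we put
\begin{align*}
(\fut_{\Gamma_C^*}\psi)^\sharp&=\fut_{\Sigma_C^*}(\mu\wedge\psi^\sharp), &
(\fut_\nu\psi)^\sharp&=\bigvee\fut_\sigma\bigl(\delta_\kappa\wedge\fut_{\Delta^*}(\mu\wedge\psi^\sharp)\bigr),\\
(\past_{\Gamma_C^*}\psi)^\sharp&=\past_{\Sigma_C^*}(\mu\wedge\psi^\sharp), &
(\past_\nu\psi)^\sharp&=\bigvee\past_{\Delta^*}\bigl(\delta_\kappa\wedge\past_\sigma\psi^\sharp\bigr).
\end{align*}
Both disjunctions range over the pairs $\sigma\in\Sigma\setminus\Delta$, $\kappa\in T$ whose product $\sigma\kappa$ in $T$ is $\nu$. The clauses on the left are correct because corresponding factors of $w$ and $\widehat w$ have the same product, and so contain the same letters of $A$. The clauses on the right cross exactly one factor $\sigma_iv_i$, and check its product by evaluating $\delta_\kappa$ at the left end of $v_i$.

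The required language is now defined by
\[
\bigvee_{\kappa\kappa'=\tau}\bigl(\delta_\kappa\wedge\fut_{\Delta^*}(\mu\wedge\gamma_{\kappa'}^\sharp)\bigr).\qedhere
\]
\end{proof}

\noindent{\bf Example.} Let $A=\{a,b\}$, and start with the tiles of the two letters. Splitting at $a$ produces the tile of $b$ on one side and the tiles of the words in $ab^*$ on the other. Splitting the latter set at $b$ produces the tile of $a$ and the tiles of the words in $ab^+a^*$. No letter splits any of the three final sets. The two-letter case thus takes two steps of the induction.

\subsubsection{Conclusion of the proof}

Let $M(L)\in\MeDA$, and let $\phi$ be the syntactic morphism of $L$. Identify each $a\in A$ with the tile $(\phi(a),\{a\})$, so that $A\subseteq T$. Then $\pi(w)=(\phi(w),\alpha(w))$ for $w\in A^*$, and $\TL_A$ is $\TL(A,2^A)$. The language $L$ is a finite union of languages $\{w\in A^*:\pi(w)=\tau\}$. It is therefore definable in $\TL(A,2^A)$ by Proposition~\ref{prop:tiles}, and in $\fobet$ by Proposition~\ref{prop:translation}.\qed

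\end{document}
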